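\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The only obstruction to beating the greedy bound]
{Intersecting hypergraphs are the only obstruction to beating the greedy bound in Ryser's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $r$ there is an $\eps>0$ such that an $r$-partite $r$-uniform hypergraph satisfies $\tau\le(r-\eps)\nu$ unless it contains an intersecting subhypergraph with cover number $r$. Hence the greedy bound $\tau\le r\nu$ can be improved by a constant factor, for all matching numbers at once, exactly when the intersecting case of Ryser's conjecture holds for $r$. Haxell and Scott (2012) obtained such an improvement for $r=4$ and $r=5$. We also describe the hypergraphs that come close to the greedy bound: almost every edge of every maximum matching carries its own intersecting counterexample to Ryser's conjecture. The proof uses a counting lemma, a random partition of a maximum matching, and an exchange argument.
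\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------

Write $\tau(H)$ for the least number of vertices meeting every edge of a hypergraph $H$, and $\nu(H)$ for the largest number of pairwise disjoint edges. The vertices of any maximal matching form a cover, so an $r$-uniform hypergraph obeys the \emph{greedy bound}
\begin{equation}\label{eq:greedy}
  \tau(H)\le r\,\nu(H).
\end{equation}
Ryser conjectured that $\tau(H)\le(r-1)\nu(H)$ when $H$ is $r$-partite. This is K\H{o}nig's theorem for $r=2$ and Aharoni's theorem~\cite{Aharoni} for $r=3$. The intersecting case $\nu=1$ holds for $r\le5$, by work of Gy\'arf\'as and Tuza (see~\cite{DKMS}), and for linear hypergraphs with $r\le 9$, by Franceti\'c, Herke, McKay and Wanless~\cite{FHMW}. White~\cite{White} recently proved the case $(r,\nu)=(4,2)$. For unrestricted $\nu$, Haxell and Scott~\cite{HS} proved that $\tau\le(r-\eps)\nu$ for some $\eps>0$ when $r\in\{4,5\}$.

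The conjecture is false in general. Two preprints of OpenAI~\cite{OAI1,OAI2} construct intersecting $r$-partite hypergraphs with $\tau=r$ for infinitely many $r$. For those $r$, disjoint copies show that~\eqref{eq:greedy} is sharp at every matching number. This leaves two questions. For which $r$ can~\eqref{eq:greedy} be improved for $r$-partite hypergraphs? When it cannot, what do the nearly extremal hypergraphs look like?

We reduce the first question to the intersecting case.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is an $\eps>0$ with the following property. If $H$ is an $r$-partite $r$-uniform hypergraph and every intersecting subhypergraph of $H$ has cover number at most $r-1$, then $\tau(H)\le(r-\eps)\nu(H)$.
\end{theorem}

\begin{corollary}\label{cor:equiv}
For each $r\ge2$, the following statements about nonempty $r$-partite $r$-uniform hypergraphs are equivalent.
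\begin{enumerate}
\item[(a)] Every intersecting one has $\tau\le r-1$.
\item[(b)] Every one has $\tau<r\nu$.
\item[(c)] There is an $\eps>0$ such that every one has $\tau\le(r-\eps)\nu$.
\end{enumerate}
\end{corollary}

Indeed, (c) implies (b), and (b) implies (a), trivially. The theorem gives the remaining implication. Since subhypergraphs of linear hypergraphs are linear, the theorem and the result of~\cite{FHMW} also give an unconditional bound beyond the range of~\cite{HS}.

\begin{corollary}\label{cor:linear}
There is an $\eps>0$ such that, for $2\le r\le9$, every linear $r$-partite $r$-uniform hypergraph satisfies $\tau\le(r-\eps)\nu$.
\end{corollary}

Theorem~\ref{thm:main} is a special case of a stability theorem, which addresses the second question and needs less than $r$-partiteness. A hypergraph is \emph{strongly $\chi$-colorable} if its vertices can be colored with $\chi$ colors so that no edge repeats a color. For a maximum matching $M$ of $H$ and an edge $e\in M$, put
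\[
  F(e)=\{f\in H: f\cap e'=\varnothing\text{ for all }e'\in M\setminus\{e\}\}.
\]
Each $F(e)$ is intersecting, since two disjoint members could replace $e$ in $M$. Every member of $F(e)$ meets $e$, so these families are pairwise edge-disjoint and have cover number at most~$r$.

\begin{theorem}\label{thm:stab}
For all $\chi\ge r\ge2$ there is an $\eps>0$ such that every strongly $\chi$-colorable $r$-uniform hypergraph $H$ and every maximum matching $M$ of $H$ satisfy
\[
  \tau(H)\le r\,\nu(H)-\eps\,\abs{\{e\in M:\tau(F(e))\le r-1\}}.
\]
\end{theorem}

Taking $\chi=r$ gives Theorem~\ref{thm:main}. It also shows that an $r$-partite hypergraph with $\tau\ge(r-\eps\delta)\nu$ has $\tau(F(e))=r$ for all but at most $\delta\nu$ edges $e$ of each maximum matching. Such a hypergraph therefore contains at least $(1-\delta)\nu$ edge-disjoint intersecting counterexamples to Ryser's conjecture.

The closest earlier result is that of Haxell and Scott~\cite{HS}. Like them, we work with a fixed maximum matching and apply the intersecting case around its edges; when $\nu=2$ our families $F(e)$ are the disjointness neighborhoods of~\cite{White}. The difficulty lies in the edges that meet several members of $M$. We do not classify them. Instead we show that, when~\eqref{eq:greedy} is nearly tight, two suitable portions of $M$ control nearly disjoint sets of vertices, and every maximal matching on their union uses an almost fixed number of vertices in each set. Edges joining the two portions would allow an exchange that changes these numbers. The main tool is a counting lemma (Lemma~\ref{lem:fan}).

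%------------------------------------------------------------------
\section{Four lemmas}
%------------------------------------------------------------------

Throughout, hypergraphs are finite and $r$-uniform with $r\ge2$, and are identified with their edge sets. We write $V(H)$ for the union of the edges of $H$, and $H-Z$ for the set of edges that miss a vertex set $Z$. The \emph{deficiency} of $H$ is
\[
  d(H)=r\,\nu(H)-\tau(H)\ge0 .
\]

\begin{lemma}[Deficiency]\label{lem:def}
Suppose that $d(H)\le D$.
\begin{enumerate}
\item[(i)] For every vertex set $Z$, we have $\nu(H-Z)\ge\nu(H)-(\abs{Z}+D)/r$.
\item[(ii)] For every matching $P$ of $H$, we have $\nu(H-V(P))\le\nu(H)-\abs{P}$ and $d(H-V(P))\le D$.
\item[(iii)] Every maximal matching of $H$ has at least $\nu(H)-D/r$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $r\nu(H)-D\le\tau(H)\le\abs{Z}+r\nu(H-Z)$. For (ii), any matching of $H-V(P)$ can be added to $P$, and $\tau(H-V(P))\ge\tau(H)-r\abs{P}$. For (iii), the vertices of a maximal matching cover $H$.
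\end{proof}

Let $U$ be a set of vertices. A \emph{fan over $U$} of \emph{width} $s$ and \emph{length} $L$ is a sequence of matchings $P_1,\dots,P_L$, each with $s$ edges, such that none of their edges is contained in $U$ and the sets $V(P_j)\setminus U$ are pairwise disjoint.

\begin{lemma}[Fan lemma]\label{lem:fan}
For every $K\ge1$ there is an integer $L=L(r,K)$ with the following property. If $s\ge2r$ is an integer and
\[
  \nu(H)\le Ks,\qquad \abs{U}\le Ks,\qquad d(H)\le \frac{s}{8r},
\]
then $H$ has no fan over $U$ of width $s$ and length $L$.
\end{lemma}

\begin{proof}
Take any integer $L>rK\cdot2^{2r(4rK+2)}$, and suppose that such a fan exists. Let $\mathcal P$ be the set of its $Ls$ edges. Every vertex lies in at most $L$ edges of $\mathcal P$, and every vertex outside $U$ lies in at most one. Put $q=\lfloor s/(2r)\rfloor$. Then $q\ge s/(4r)$, so
\[
  d(H)\le q/2\qquad\text{and}\qquad\abs{U}\le4rKq.
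\]
We count in two ways the ordered $q$-tuples $Q$ of pairwise disjoint edges of $\mathcal P$.

\smallskip\noindent
\textbf{Lower bound.}
Choose the edges one at a time. At each step at most $rqL\le Ls/2$ edges of $\mathcal P$ meet an edge already chosen. So there are at least $(Ls/2)^q$ tuples.

\smallskip\noindent
\textbf{Upper bound.}
For each $Z\subseteq U$, fix a maximum matching $M_Z$ of $H-Z$. Let $\mathcal B_Z$ consist of the edges of $\mathcal P$ that meet $V(M_Z)\setminus U$. Then $\abs{\mathcal B_Z}\le\abs{V(M_Z)}\le rKs$.

Given a tuple $Q$, put $Z=V(Q)\cap U$, and let $b$ be the number of edges of $Q$ in $\mathcal B_Z$. No edge of $Q$ lies inside $U$, so $\abs{Z}\le(r-1)q$. The $q-b$ edges of $Q$ outside $\mathcal B_Z$ miss $V(M_Z)$, because their vertices in $U$ belong to $Z$. Adding them to $M_Z$ and using Lemma~\ref{lem:def}(i), we get
\[
  \nu(H)\ge\abs{M_Z}+q-b\ge\nu(H)-\frac{(r-1)q+q/2}{r}+q-b=\nu(H)+\frac{q}{2r}-b .
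\]
Thus $b\ge b_0$, where $b_0=\lceil q/(2r)\rceil$. Every tuple can therefore be specified by choosing $Z$, then $b_0$ positions, then edges of $\mathcal B_Z$ for those positions and edges of $\mathcal P$ for the others. So the number of tuples is at most
\[
  2^{\abs{U}}\,2^q\,(rKs)^{b_0}(Ls)^{q-b_0}.
\]

\smallskip
Comparing the two bounds gives $(L/(rK))^{q/(2r)}\le(L/(rK))^{b_0}\le2^{(4rK+2)q}$, contrary to the choice of~$L$.
\end{proof}

It follows that a hypergraph of small deficiency has only linearly many vertices once a small set has been deleted.

\begin{lemma}[Few vertices]\label{lem:few}
For every $\eta\in(0,1)$ there is a constant $C=C(r,\eta)$ with the following property. If
\[
  t\ge\frac{4r^3}{\eta},\qquad\nu(H)\le t,\qquad d(H)\le\frac{\eta t}{16r^3},
\]
then there are sets $W,X\subseteq V(H)$ with $\abs{W}\le Ct$ and $\abs{X}\le\eta t$ such that every edge of $H-X$ is contained in $W$.
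\end{lemma}

\begin{proof}
Put $s=\lfloor\eta t/r^2\rfloor$. Then $s\ge\eta t/(2r^2)\ge2r$ and $d(H)\le s/(8r)$. Define $K_0=2r^2/\eta$ and $K_{j+1}=K_j+rL(r,K_j)$. Note that $\nu(H)\le K_js$ for all $j$.

We construct sets $\varnothing=U_0\subseteq U_1\subseteq\dots\subseteq U_r$ with $\abs{U_j}\le K_js$. Given $U_j$, take a longest fan over $U_j$ of width $s$, possibly of length zero, and add its vertices to $U_j$ to form $U_{j+1}$. Its length is less than $L(r,K_j)$ by Lemma~\ref{lem:fan}, so $\abs{U_{j+1}}\le K_{j+1}s$.

Consider the edges that are not contained in $U_j$ and miss $U_{j+1}\setminus U_j$. They contain no matching of size $s$, since such a matching would lengthen the fan. Hence they have a cover $X_j\subseteq V(H)$ of size at most $rs$.

Set $W=U_r$, $X=X_0\cup\dots\cup X_{r-1}$ and $C=K_r$. The size bounds hold. Suppose that an edge of $H-X$ is not contained in $W$. Then it is contained in no $U_j$, so it meets each of the $r$ disjoint sets $U_{j+1}\setminus U_j$. These account for all $r$ of its vertices, so it lies in $W$ after all.
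\end{proof}

The last lemma is an approximate form of the sunflower argument of Erd\H{o}s and Rado~\cite{ER}. The number of petals may depend arbitrarily on the relative size of the kernel.

\begin{lemma}[Approximate sunflowers]\label{lem:sun}
Let $C,\eta>0$, and let $N(\cdot)$ be a function from $[0,\infty)$ to the positive integers. There is an integer $n$ with the following property. For any $t>0$ and any sets $W_1,\dots,W_n$ of size at most $Ct$, there are a number $u\ge0$, a set $U$ with $\abs{U}\le ut$, and a renumbering of the sets such that, with $N=N(u)\le n$,
\begin{enumerate}
\item[(i)] $U$ is a (possibly empty) union of sets $W_i$ with $i>N$, and
\item[(ii)] $\bigl\lvert\bigl(W_i\cap(W_1\cup\dots\cup W_{i-1})\bigr)\setminus U\bigr\rvert\le\eta t$ for every $i\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_0=0$ and $u_{j+1}=u_j+CN(u_j)$. Let $h=\lceil C/\eta\rceil$ and $n=N(u_0)+\dots+N(u_h)$. We work in rounds $j=0,\dots,h$, discarding some sets in each round, and we let $U$ be the union of the sets discarded so far. At the start of round $j$ the following will hold: $\abs{U}\le u_jt$, at least $N(u_j)+\dots+N(u_h)$ sets remain, and each of them has at least $j\eta t$ elements in $U$.

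In round $j$, select remaining sets one at a time, subject to (ii). If we reach $N(u_j)$ sets, we are done with $u=u_j$. Otherwise every unselected set shares more than $\eta t$ elements outside $U$ with the union of the selected ones. Discard the selected sets; this restores the three conditions for the next round. If round $h$ failed, some remaining set would have more than $Ct$ elements.
\end{proof}

%------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:stab}}
%------------------------------------------------------------------

For $S\subseteq M$, write
\[
  H_S=H-V(M\setminus S).
\]
By Lemma~\ref{lem:def}(ii), $S$ is a maximum matching of $H_S$ and $d(H_S)\le d(H)$. For $e\in S$, the family $F(e)$ is the same whether it is formed in $H$ from $M$ or in $H_S$ from $S$. By passing to $S=\{e\in M:\tau(F(e))\le r-1\}$, we may therefore assume that
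\begin{equation}\label{eq:hyp}
  \tau(F(e))\le r-1\qquad\text{for every }e\in M.
\end{equation}
With $k=\abs{M}$, we must show that $d(H)\ge\eps k$.

We choose constants, depending only on $r$ and $\chi$, in the following order. Let
\[
  \eta=\frac{1}{2000\,r^2\chi},
\]
and let $C=C(r,\eta)$ come from Lemma~\ref{lem:few}. For $u\ge0$, put $K(u)=2r(u+1)/\eta$, and let $N(u)$ be an even integer with
\begin{equation}\label{eq:N}
  N(u)\ge r\,L(r,K(u))/\eta .
\end{equation}
Let $n$ come from Lemma~\ref{lem:sun} applied to $C+r$, $\eta$ and $N(\cdot)$. Finally, put $\eps=\eta/(8r^3n)$.

Assume that $d(H)<\eps k$. Replacing $H$ and $M$ by disjoint unions of copies preserves this inequality, the coloring and~\eqref{eq:hyp}, so we may take $k$ as large as we wish. Put
\[
  t=\frac{2k}{n},\qquad D=\eps k=\frac{\eta t}{16r^3}.
\]
Then $d(H_S)\le D$ for every $S\subseteq M$.

\smallskip\noindent
\textbf{Step 1: a partition with many crossing edges.}
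Given a partition $M=S_1\cup\dots\cup S_n$, write $S_I=\bigcup_{i\in I}S_i$. For disjoint index sets $I$ and $J$, an edge of $H_{S_I\cup S_J}$ is \emph{$(I,J)$-crossing} if it meets both $V(S_I)$ and $V(S_J)$. We claim that the partition can be chosen so that
\begin{enumerate}
\item[(P1)] $t/4\le\abs{S_i}\le t$ for every $i$, and
\item[(P2)] whenever $I,J$ are disjoint and $\abs{I}=\abs{J}\ge1$, there is a matching of at least $\abs{I\cup J}\,t/(64r)$ edges that are $(I,J)$-crossing.
\end{enumerate}

Assign each edge of $M$ to a uniformly random class, independently. The expected class size is $t/2$, so (P1) holds with probability tending to $1$ as $k\to\infty$.

Fix $I$ and $J$. Condition on the set $T=S_I\cup S_J$, and suppose that $\abs{T}\ge\abs{I\cup J}\,t/4$, as (P1) ensures. Choose a maximal family of triples $(f_a,e_a,e_a')$, $1\le a\le p$, in which the $f_a$ are pairwise disjoint edges of $H_T$, the $e_a$ and $e_a'$ are $2p$ distinct members of $T$, and each $f_a$ meets both $e_a$ and $e_a'$. Let $Z$ be the union of these $3p$ edges. By maximality, every edge of $H_T-Z$ meets only one member $e$ of $T$, and so belongs to $F(e)$. Now~\eqref{eq:hyp} gives
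\[
  r\abs{T}-D\le\tau(H_T)\le3rp+(r-1)\abs{T}.
\]
Since $D\le t/8\le\abs{T}/4$, we obtain $p\ge\abs{T}/(4r)$.

The triples depend only on $T$. Conditionally on $T$, each pair $\{e_a,e_a'\}$ is split between $S_I$ and $S_J$ with probability $1/2$, independently of the other pairs. If it is split, then $f_a$ is $(I,J)$-crossing. By Chebyshev's inequality, with probability tending to $1$ at least $p/4\ge\abs{I\cup J}\,t/(64r)$ pairs are split. There are at most $3^n$ choices of $(I,J)$, and $n$ does not depend on $k$. This proves the claim; fix such a partition.

\smallskip\noindent
\textbf{Step 2: disjoint territories.}
Write $H_i=H_{S_i}$. Apply Lemma~\ref{lem:few} to each $H_i$ to obtain sets $W_i$ and $X_i$, and add $V(S_i)$ to $W_i$. Now $\abs{W_i}\le(C+r)t$. Also $W_i\subseteq V(H_i)$, so $W_i$ misses $V(S_j)$ for every $j\ne i$.

Apply Lemma~\ref{lem:sun} to $W_1,\dots,W_n$, obtaining $u$, $U$ and $N=N(u)$, and renumber the classes accordingly. For $i\le N$, define the \emph{territory}
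\[
  \Omega_i=W_i\setminus(U\cup W_1\cup\dots\cup W_{i-1}),
\]
and add $W_i\setminus(U\cup\Omega_i)$ to $X_i$. The sets $U,\Omega_1,\dots,\Omega_N$ are pairwise disjoint. By parts (i) and (ii) of Lemma~\ref{lem:sun}, for every $i\le N$,
\begin{equation}\label{eq:terr}
  V(S_i)\subseteq\Omega_i,\qquad\abs{X_i}\le2\eta t,\qquad V(H_i-X_i)\subseteq U\cup\Omega_i .
\end{equation}
Write $\Omega_I=\bigcup_{i\in I}\Omega_i$, and put $\Delta=5\eta Nt$. Note that $D\le\Delta$.

\smallskip\noindent
\textbf{Step 3: maximal matchings fill the territories.}
Let $I'\subseteq I\subseteq\{1,\dots,N\}$, and let $P$ be any maximal matching of $H_{S_I}$. We claim that
\begin{equation}\label{eq:fill}
  \abs{V(P)\cap\Omega_{I'}}\ge r\abs{S_{I'}}-\Delta .
\end{equation}

Call an index $i\in I$ \emph{light} if $\abs{V(P)\cap\Omega_i}<r\abs{S_i}-4\eta t$. For such an $i$, the set $Z_i=(V(P)\cap\Omega_i)\cup X_i$ has fewer than $r\abs{S_i}-2\eta t$ vertices. Lemma~\ref{lem:def}(i) then gives
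\[
  \nu(H_i-Z_i)\ge(2\eta t-D)/r\ge\eta t/r .
\]
So $H_i-Z_i$ contains a matching $P_i$ with $s=\lfloor\eta t/r\rfloor$ edges. Here $s\ge\eta t/(2r)\ge2r$, as $k$ is large. By~\eqref{eq:terr}, the edges of $P_i$ lie in $U\cup\Omega_i$, so they meet $V(P)$ only inside $U$. Each of them meets $V(S_i)\subseteq\Omega_i$, because $S_i$ is a maximum matching of $H_i$. In particular, none is contained in $U$.

Let $P'$ consist of the edges of $P$ that miss $U$, and put $R=H_{S_I}-V(P')$. By the previous paragraph, the matchings $P_i$ with $i$ light form a fan over $U$ of width $s$ in $R$. Lemma~\ref{lem:def}(iii) gives $\abs{P'}\ge\abs{S_I}-D/r-\abs{U}$, and Lemma~\ref{lem:def}(ii) then gives
\[
  \nu(R)\le\abs{U}+D/r\le(u+1)t\le K(u)\,s,\qquad d(R)\le D\le s/(8r).
\]
Also $\abs{U}\le K(u)s$. By Lemma~\ref{lem:fan} and~\eqref{eq:N}, the number of light indices is less than $L(r,K(u))\le\eta N/r$.

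The shortfall $r\abs{S_i}-\abs{V(P)\cap\Omega_i}$ is at most $rt$ for a light index and at most $4\eta t$ for any other. Its sum over $I'$ is therefore at most $\eta Nt+4\eta Nt=\Delta$, which is~\eqref{eq:fill}.

\smallskip\noindent
\textbf{Step 4: the two halves are separated.}
From now on, let $I=\{1,\dots,N/2\}$ and $J=\{N/2+1,\dots,N\}$, and put $A=S_I$ and $B=S_J$.

A maximal matching $P$ of $H_{A\cup B}$ has at most $r\abs{A}+r\abs{B}$ vertices. Applying~\eqref{eq:fill} to both of the disjoint sets $\Omega_I$ and $\Omega_J$, we find that
\begin{equation}\label{eq:balance}
  r\abs{A}-\Delta\le\abs{V(P)\cap\Omega_I}\le r\abs{A}+\Delta
  \qquad\text{for every maximal matching $P$ of $H_{A\cup B}$.}
\end{equation}

Next, let $Q_0$ be a maximal matching among the edges of $H_A$ that are not contained in $\Omega_I$. Extend it to a maximal matching of $H_A$. The extension has at most $r\abs{A}-\abs{Q_0}$ vertices in $\Omega_I$, so $\abs{Q_0}\le\Delta$ by~\eqref{eq:fill}. Thus $Z_0=V(Q_0)$ satisfies
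\begin{equation}\label{eq:inside}
  \abs{Z_0}\le r\Delta\qquad\text{and}\qquad V(H_A-Z_0)\subseteq\Omega_I .
\end{equation}

\smallskip\noindent
\textbf{Step 5: an exchange upsets the balance.}
By (P2), there is a matching $Q$ of at least $Nt/(64r)$ edges that are $(I,J)$-crossing. Extend $Q$ to a maximal matching $P$ of $H_{A\cup B}$. From each edge of $Q$ choose one vertex in $V(A)\subseteq\Omega_I$, and let $Y$ consist of the chosen vertices of the most frequent color. Then
\begin{equation}\label{eq:Y}
  \abs{Y}\ge\frac{Nt}{64r\chi}.
\end{equation}
Put $Z=\bigl((V(P)\cap\Omega_I)\setminus Y\bigr)\cup Z_0$. By~\eqref{eq:balance} and~\eqref{eq:inside}, we have $\abs{Z}\le r\abs{A}+(r+1)\Delta-\abs{Y}$. Lemma~\ref{lem:def}(i) provides a matching $G$ of $H_A-Z$ with
\begin{equation}\label{eq:G}
  r\abs{G}\ge\abs{Y}-(r+2)\Delta .
\end{equation}

Let $g\in G$. By~\eqref{eq:inside} we have $g\subseteq\Omega_I$, so $g\cap V(P)\subseteq Y$. This intersection is nonempty because $P$ is maximal. It has only one element because all vertices of $Y$ have the same color. Hence $g$ meets exactly one edge of $P$, and that edge belongs to $Q$. Distinct members of $G$ meet distinct edges of $Q$, since an edge of $Q$ has at most one vertex in $Y$.

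Remove these $\abs{G}$ edges from $P$, insert $G$, and extend the resulting matching to a maximal matching $P^*$ of $H_{A\cup B}$. Each inserted edge has $r$ vertices in $\Omega_I$. Each removed edge has at most $r-1$ there, because it meets $V(B)\subseteq\Omega_J$. Therefore
\[
  \abs{V(P^*)\cap\Omega_I}\ge\abs{V(P)\cap\Omega_I}+\abs{G}.
\]
Both $P$ and $P^*$ satisfy~\eqref{eq:balance}, so $\abs{G}\le2\Delta$. Together with~\eqref{eq:G}, this gives
\[
  \abs{Y}\le(3r+2)\Delta\le4r\Delta=20r\eta Nt=\frac{Nt}{100r\chi},
\]
which contradicts~\eqref{eq:Y}. \qed

%------------------------------------------------------------------
\section{Remarks}
%------------------------------------------------------------------

\begin{remark}[The order of the saving]
Suppose that an intersecting $r$-partite hypergraph with $\tau=r$ exists, as it does for $r=q+1$ with $q$ a large prime~\cite{OAI2}. The disjoint union of $k-m$ copies of it and $m$ single edges has $\nu=k$ and $\tau=rk-(r-1)m$. In any maximum matching, exactly $m$ edges have $\tau(F(e))\le r-1$. So the saving in Theorem~\ref{thm:stab} is optimal up to the constant $\eps$.
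\end{remark}

\begin{remark}[Why a coloring is needed]
The coloring enters the argument only in Step~5, and it cannot be dispensed with. For every $\delta>0$ there are triangle-free graphs whose independent sets contain at most a $\delta$-fraction of the vertices~\cite{Erdos}. These have $\tau\ge2(1-\delta)\nu$, although all their intersecting subgraphs are stars.
\end{remark}

\begin{remark}[A finite test, and vertex-disjoint obstructions]
By a theorem of Bollob\'as~\cite{Bollobas}, an edge-minimal $r$-uniform hypergraph with cover number $r$ has at most $\binom{2r-1}{r}$ edges. So for each $r$ a finite search decides the statements in Corollary~\ref{cor:equiv}. Further, let $H$ be $r$-partite, and let $\mu$ be the largest number of vertex-disjoint intersecting subhypergraphs of $H$ with cover number $r$. Choose $\mu$ edge-minimal ones, delete their vertices, and apply Theorem~\ref{thm:main} to the rest. This gives
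\[
  \tau(H)\le(r-\eps)\,\nu(H)+r\binom{2r-1}{r}\mu .
\]
\end{remark}

\begin{remark}[What is not proved]
The constant $\eps$ is effective but extremely small, since Lemma~\ref{lem:sun} iterates an exponential function. For $r\in\{4,5\}$ we recover the theorem of~\cite{HS} and claim no better constant. Our results do not reach Ryser's bound $(r-1)\nu$, and they do not settle the case $r=4$, the case $(r,\nu)=(5,2)$ raised in~\cite{White}, or the case $(r,\nu)=(6,1)$. By Corollary~\ref{cor:equiv}, the last of these is equivalent to a bound $\tau\le(6-\eps)\nu$ for all $6$-partite hypergraphs.
\end{remark}

%------------------------------------------------------------------
\section{Methods}
%------------------------------------------------------------------

The argument was found and written by an AI model, without computer calculation, and it has not been independently verified. The proofs of Theorems~\ref{thm:main} and~\ref{thm:stab} use no outside result other than Chebyshev's inequality. Corollary~\ref{cor:linear} relies on~\cite{FHMW}, where the case $r=9$ is computer-assisted.

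\end{document}
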